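\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{problem}{Problem}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\E}{\mathbb E}
\newcommand{\ind}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\inner}[2]{\langle#1,#2\rangle}
\numberwithin{equation}{section}
\title{Sidorenko-type lower bounds at high edge density}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Sidorenko's conjecture and the forcing conjecture were recently
disproved. We show that both hold for all bipartite graphs on a range
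of edge densities determined by the maximum degree alone. There is an
absolute constant $c>0$ such that $t(H,W)\ge p^{e(H)}$ for every
bipartite graph $H$ of maximum degree at most $\Delta$ and every
graphon $W$ of edge density $p\ge1-c/\Delta$. If $H$ contains a cycle,
equality holds only for the constant graphon. The range obtained from
Lov\'asz's local theorem has length exponentially small in $e(H)$. We
also prove the conjecture of Kohayakawa, Nagle, R\"odl, and Schacht on
locally dense graphons for every graph $H$ and every
$p\ge1-c/\Delta$. The proofs use a finite expansion along paths, an
interpolation inequality for weighted cycles, and a deformation that
removes points of large degree from the complement of $W$.
\end{abstract}

\noindent\textit{Keywords:} graphon, homomorphism density, Sidorenko's
conjecture, forcing conjecture, locally dense graph.

\smallskip
\noindent\textit{Mathematics Subject Classification (2020):}
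05C35 (primary); 05C50, 05C60 (secondary).

\section{Introduction}\label{sec:introduction}

Sidorenko~\cite{Sidorenko1993} conjectured that, among graphons of a
given edge density, the constant graphon minimises the homomorphism
density of every bipartite graph. The forcing conjecture, which goes
back to Skokan and Thoma~\cite{SkokanThoma2004}, adds that the
minimiser is unique when the graph contains a cycle. Many classes of
graphs were shown to satisfy Sidorenko's conjecture, for example by
Conlon, Fox, and Sudakov~\cite{CFS2010}, by Hatami~\cite{Hatami2010},
and by Conlon and Lee~\cite{ConlonLee2021}. Both conjectures have now
been disproved by a graph with $35$ vertices and $66$
edges~\cite{OpenAI2026}. We ask at which edge densities they remain
true for all bipartite graphs.

Throughout, $H$ is a finite simple graph with $v(H)$ vertices and
$e(H)$ edges. The neighbourhood and the degree of a vertex $v$ are
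$N(v)$ and $d_H(v)$, and $C_\ell$ is the cycle of length $\ell$. A
\emph{kernel} is a bounded symmetric measurable function
$F\colon[0,1]^2\to\mathbb R$, and a \emph{graphon} is a kernel with
values in $[0,1]$. Our reference for these notions is
Lov\'asz~\cite{Lovasz2012}. For an edge $e=uv$, we abbreviate
$F(x_u,x_v)$ to $F_e$, so that the homomorphism density of $H$ in $F$ is
\[
 t(H,F)=\int\prod_{e\in E(H)}F_e\prod_{v\in V(H)}\dd x_v.
\]
An integral written without differentials is taken over all its
variables. The \emph{edge density} of a graphon $W$ is $\int W$. Both
of our main results concern the inequality
\begin{equation}\label{eq:sidorenko}
 t(H,W)\ge p^{e(H)}.
\end{equation}

\subsection{Bipartite graphs}

Lov\'asz~\cite{Lovasz2011} proved that $t(H,K)\ge1$ for every bipartite
graph $H$ and every kernel $0\le K\le2$ of mean one whose distance from
the constant kernel in the cut norm is at most $2^{-O(e(H))}$. Fox and
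Wei~\cite{FoxWei2017} showed that a local inequality of this kind holds
precisely for forests and graphs of even girth. Taking $K=W/p$ in
Lov\'asz's theorem gives \eqref{eq:sidorenko} at edge densities
$p\ge1-2^{-O(e(H))}$. Our first result gives a range that does not
depend on the number of vertices or edges of $H$.

\begin{theorem}[Sidorenko's inequality and forcing]\label{main:bipartite}
There is an absolute constant $c>0$ with the following property. Let
$\Delta\ge2$, and let $H$ be a bipartite graph of maximum degree at
most $\Delta$. Then every graphon $W$ of edge density
\[
 p\ge1-\frac c\Delta
\]
satisfies \eqref{eq:sidorenko}. If $H$ contains a cycle, then equality
holds only when $W=p$ almost everywhere.
\end{theorem}

Thus one interval of densities serves all cubic bipartite graphs, and
the interval $[1-c/n,1]$ serves all bipartite graphs on $n$ vertices.
We do not know whether the dependence on $\Delta$ can be removed; see
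Problem~\ref{prob:absolute}.

For the proof, we write $W=p(1+F)$ and expand the derivative of
$t(H,1+\theta F)$ along paths in $H$. The expansion stops as soon as a
path ends or meets itself, and the rest of $H$ is kept as a nonnegative
weight. As in~\cite{Lovasz2011}, the main terms come from cycles and
from paths with two edges. Here each error term is compared with a main
term inside its own vertex set, and each additional vertex contributes
a factor of the order of the maximum degree of $1-W$. A separate
argument reduces the theorem to the case where this maximum degree is
small.

\subsection{Locally dense graphons}

A graphon $W$ is \emph{$p$-locally dense} if
$\int_{X\times X}W\ge p|X|^2$ for every measurable $X\subseteq[0,1]$.
In graphon form, the conjecture of Kohayakawa, Nagle, R\"odl, and
Schacht~\cite{KNRS2010} states that every such $W$ satisfies
\eqref{eq:sidorenko} for every graph $H$. Reiher~\cite{Reiher2014}
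proved it for odd cycles. Further classes of graphs were treated by
Lee~\cite{Lee2021} and by Brada\v c, Sudakov, and
Wigderson~\cite{BSW}; see also~\cite{Zhao2026,Advances2026} for recent
work. We prove the conjecture for all graphs on the same range as
above.

\begin{theorem}[Locally dense graphons]\label{main:local}
There is an absolute constant $c>0$ with the following property. Let
$\Delta\ge2$, let $H$ be a graph of maximum degree at most $\Delta$,
and let $p\ge1-c/\Delta$. Then every $p$-locally dense graphon $W$
satisfies \eqref{eq:sidorenko}. If $H$ contains a cycle, then equality
holds only when $W=p$ almost everywhere.
\end{theorem}

The same expansion now has odd cycles among its main terms. Local
density shows that their negative contribution is outweighed by the
excess of $\int W$ over $p$.

\subsection{Organisation}

Section~\ref{sec:cycles} contains the inequality for weighted cycles.
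Section~\ref{sec:expansion} constructs the expansion and estimates its
error terms. Theorems~\ref{main:bipartite} and~\ref{main:local} are
deduced in Sections~\ref{sec:bipartite} and~\ref{sec:local}.
Section~\ref{sec:concluding} describes the limits of the results and
states an open problem.

\section{An inequality for weighted cycles}\label{sec:cycles}

For a kernel $F$, let $T_F$ be the operator
$(T_Fg)(x)=\int F(x,y)g(y)\dd y$ on $L^2[0,1]$. It is self-adjoint and
Hilbert--Schmidt. Let $\lambda_1,\lambda_2,\ldots$ be its nonzero
eigenvalues, with real orthonormal eigenfunctions
$\psi_1,\psi_2,\ldots$, and set
\[
 \sigma_\ell(F)=\sum_k|\lambda_k|^\ell.
\]
We have $\sigma_2(F)=\int F^2$ and $t(C_\ell,F)=\sum_k\lambda_k^\ell$
for $\ell\ge3$; see~\cite[Chapter~7]{Lovasz2012}.

The next lemma bounds the density of a cycle to which further
components are attached. The first half of its proof is the
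factorisation estimate for multilinear Schur multipliers; compare
Juschenko, Todorov, and Turowska~\cite{JTT2009}. The second half is
complex interpolation.

\begin{lemma}\label{lem:cycle}
Let $F$ be a kernel, let $\ell\ge3$, and let
$g_1,\ldots,g_\ell\colon[0,1]\to[-1,1]$ be measurable. For each $j$ in
a finite index set, let $w_j$ be a bounded real measurable function on
a probability space $\Omega_j$, and let
$I_j\subseteq\{1,\ldots,\ell\}$ be nonempty. Suppose the measurable
functions $h_{ij}\colon[0,1]\times\Omega_j\to[-1,1]$ satisfy
\[
 \int|w_j(\omega)h_{ij}(x,\omega)|\dd\omega\le\beta_j
 \qquad(i\in I_j,\ x\in[0,1]).
\]
Define
\[
 R(x_1,\ldots,x_\ell)=\prod_{i=1}^\ell g_i(x_i)
 \prod_j\int w_j(\omega)\prod_{i\in I_j}h_{ij}(x_i,\omega)\dd\omega.
\]
Then, with $x_{\ell+1}=x_1$,
\[
 \left|\int R(x_1,\ldots,x_\ell)\prod_{i=1}^\ell F(x_i,x_{i+1})\right|
 \le\sigma_\ell(F)\prod_j\beta_j.
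\]
\end{lemma}

\begin{proof}
Let $\beta=\prod_j\beta_j$. For complex functions
$M_1,\ldots,M_\ell\in L^2([0,1]^2)$, regarded also as operators, set
\[
 \Lambda(M_1,\ldots,M_\ell)
 =\int R(x_1,\ldots,x_\ell)\prod_{i=1}^\ell M_i(x_i,x_{i+1}).
\]
This form is continuous on $L^2$, since its absolute value is at most
$\norm R_\infty\prod_i\norm{M_i}_2$. Writing
$\norm\cdot_{\mathrm{tr}}$ and $\norm\cdot_{\mathrm{op}}$ for the trace
and operator norms, we claim that, for every $k$,
\begin{equation}\label{eq:endpoint}
 |\Lambda(M_1,\ldots,M_\ell)|
 \le\beta\norm{M_k}_{\mathrm{tr}}\prod_{i\ne k}\norm{M_i}_{\mathrm{op}}.
\end{equation}
The hypotheses are invariant under cyclic shifts, so we may take
$k=\ell$. By the singular value decomposition, it suffices to treat
$M_\ell(x_\ell,x_1)=u(x_\ell)v(x_1)$ with $\norm u_2=\norm v_2=1$.

We evaluate $\Lambda$ by starting with the function $v(x_1)$ and
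performing the following operations for $i=1,\ldots,\ell$. First
multiply by $g_i(x_i)$. Then treat each $j$ with $i\in I_j$ as follows.
\begin{enumerate}[label=\textup{(\roman*)}]
 \item If $I_j=\{i\}$, multiply by
 $\int w_j(\omega)h_{ij}(x_i,\omega)\dd\omega$.
 \item If $i=\min I_j<\max I_j$, multiply by
 $|w_j(\omega_j)|^{1/2}h_{ij}(x_i,\omega_j)$, where $\omega_j$ is a new
 variable.
 \item If $\min I_j<i<\max I_j$, multiply by $h_{ij}(x_i,\omega_j)$.
 \item If $\min I_j<i=\max I_j$, multiply by
 $\sgn(w_j(\omega_j))|w_j(\omega_j)|^{1/2}h_{ij}(x_i,\omega_j)$ and
 integrate over $\omega_j$.
\end{enumerate}
Finally, integrate over $x_i$ against $M_i(x_i,x_{i+1})$ if $i<\ell$,
and against $u(x_\ell)$ if $i=\ell$.

Consider the $L^2$ norm of the current function in all its variables.
Since $\int|w_j|h_{ij}^2\dd\omega\le\beta_j$, operations (i)--(iv)
multiply this norm by at most $\beta_j$, $\beta_j^{1/2}$, $1$, and
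$\beta_j^{1/2}$, respectively. For (iv), this follows from
Cauchy--Schwarz. Integration against $M_i$ multiplies the norm by at
most $\norm{M_i}_{\mathrm{op}}$, and the remaining operations do not
increase it. This proves \eqref{eq:endpoint}.

Now retain only the first $n$ eigenvalues, and for $z\in\mathbb C$ let
\[
 M(z)(x,y)=\sum_{k\le n}\sgn(\lambda_k)|\lambda_k|^{\ell z}
 \psi_k(x)\psi_k(y).
\]
Then $\norm{M(z)}_{\mathrm{op}}\le1$ when $\operatorname{Re}z=0$, and
$\norm{M(z)}_{\mathrm{tr}}\le\sigma_\ell(F)$ when
$\operatorname{Re}z=1$. For $a\in\mathbb R^\ell$, let $\Psi(a)$ be the
supremum of $|\Lambda(M(z_1),\ldots,M(z_\ell))|$ subject to
$\operatorname{Re}z_i=a_i$ for all $i$. The three-lines theorem shows
that $\Psi$ is log-convex. By \eqref{eq:endpoint}, it is at most
$\beta\sigma_\ell(F)$ at each standard basis vector, and hence also at
$(1/\ell,\ldots,1/\ell)$. As $n\to\infty$, the kernel $M(1/\ell)$ tends
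to $F$ in $L^2$, and the lemma follows.
\end{proof}

\section{Kernels with small degrees}\label{sec:expansion}

From now on, $H$ has maximum degree at most $\Delta\ge2$. Let
$\eta\in(0,1/100]$ be an absolute constant, to be fixed at the end of
this section, and set
\[
 \delta=\frac\eta\Delta.
\]
The absolute constants $L_1,L_2,L_3\ge1$ below do not depend on $\eta$.
We call a kernel $F$ \emph{admissible} if
\begin{equation}\label{eq:admissible}
 -1\le F\le\delta,\qquad\int F=0,\qquad
 \int|F(x,y)|\dd y\le\delta\quad\text{for every }x.
\end{equation}
For such a kernel and for $S\subseteq V(H)$, we use
\[
 K=1+F,\qquad f(x)=\int F(x,y)\dd y,\qquad z(S)=t(H-S,K).
\]
By Schur's test, $T_F$ and $T_{|F|}$ have norm at most $\delta$.

A product of at most $\Delta$ values of $K$ lies in $[0,2]$, and
$\prod_eK_e\ge1-\sum_e|F_e|$ for every set of edges. Applying these
bounds to the edges at one vertex and integrating over its position,
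we find that $z$ is positive and
\begin{equation}\label{eq:z-ratio}
 \frac12\le\frac{z(S)}{z(S\cup\{v\})}\le2\qquad(v\in V(H)\setminus S).
\end{equation}

Triangles require a separate parameter. Define
\[
 Q(g_1,g_2,g_3)=\int g_1(x_1)g_2(x_2)g_3(x_3)
 F(x_1,x_2)F(x_2,x_3)F(x_3,x_1),
\]
and let $\tau(F)$ be the supremum of $|Q|$ over measurable functions
with values in $[-1,1]$. Set
\begin{equation}\label{eq:b}
 b_3(F)=\max\{\tau(F),\sigma_4(F)/\delta\},\qquad
 b_\ell(F)=\sigma_\ell(F)\quad(\ell\ge4).
\end{equation}
Then $b_{\ell+1}(F)\le\delta b_\ell(F)$ for all $\ell\ge3$. These
numbers are positive unless $F=0$ almost everywhere.

We shall estimate
\[
 D(F)=\sum_{e\in E(H)}\int F_e\prod_{e'\ne e}K_{e'}.
\]
For $0<\theta\le1$, the kernel $\theta F$ is also admissible, and
\begin{equation}\label{eq:derivative}
 \theta\frac{\mathrm d}{\mathrm d\theta}t(H,1+\theta F)=D(\theta F).
\end{equation}

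\begin{proposition}\label{prop:derivative}
Let $F$ be admissible, and suppose that $H$ is triangle-free or that
$|F|\le\delta$ everywhere. If the absolute constant $\eta$ is
sufficiently small, then
\[
 D(F)\ge\sum_Cz(V(C))\bigl(v(C)\,t(C,F)-b_{v(C)}(F)\bigr),
\]
where $C$ ranges over the induced cycles of $H$.
\end{proposition}

We assume the hypotheses on $F$ and $H$ for the rest of the section.

\subsection{Expansion along paths}\label{sec:paths}

A \emph{term} is a pair $(A,B)$ of disjoint subsets of $E(H)$ such that
$A$ forms a connected graph on a vertex set $S$ and $B$ contains every
edge of $H-S$. Its value is
\[
 I(A,B)=\int\prod_{e\in A}F_e\prod_{e\in B}K_e.
\]
If $e_1,\ldots,e_k\in B$ all meet $S$, then telescoping gives
\begin{equation}\label{eq:expand}
 I(A,B)=I(A,B\setminus\{e_1,\ldots,e_k\})
 +\sum_{j=1}^kI(A\cup\{e_j\},B\setminus\{e_1,\ldots,e_j\}).
\end{equation}
Every pair on the right is again a term. We refer to
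\eqref{eq:expand} as \emph{expanding along} $e_1,\ldots,e_k$. Unless
another order is specified, the edges are taken in a fixed order of
$E(H)$.

A leaf of $A$ is \emph{free} if it meets no edge of $B$. Integrating
over a free leaf with neighbour $w$ replaces its edge by the factor
$f(x_w)$. To \emph{grow from} a leaf $v$, expand along all edges of $B$
at $v$. In the first resulting term, $v$ is free, and we stop. In each
other term, an edge $vw$ has been added to $A$. We stop if $w$ already
belonged to $S$, and otherwise we grow from $w$. The procedure resembles
the random-walk representation of Brydges, Fr\"ohlich, and
Spencer~\cite{BFS1982}.

For each $e=uv\in E(H)$, start with $(\{e\},E(H)\setminus\{e\})$ and
apply two stages.
\begin{enumerate}[label=\textup{(\arabic*)}]
 \item Grow from $u$. In each resulting term in which $v$ is still a
 leaf, grow from $v$.
 \item In each resulting term in which $A$ is an induced cycle of $H$,
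 expand along all edges of $B$ meeting this cycle. Whenever an edge is
 added, its other end is a new leaf, and we grow from that leaf.
\end{enumerate}
This writes $D(F)$ as a finite sum of values of terms. In each of them,
all leaves are free, and $A$ consists of a Hamilton path of $H[S]$ and
at most two further edges.

If $A$ is a single edge, then $I(A,B)=0$ because $\int F=0$. Each
induced cycle $C$ occurs as $A$ exactly once for each starting edge
$e\in E(C)$. No edge of $B$ then meets $C$, so these terms contribute
\begin{equation}\label{eq:main-cycle}
 v(C)\,t(C,F)\,z(V(C)).
\end{equation}

Each path $P$ with two edges occurs as $A$ exactly twice. Let $v$ be
its centre and let $S=V(P)$. For $w\notin S$ and every $x$,
\eqref{eq:z-ratio} gives
\[
 \int|F(x,x_w)|\prod_{e\in E(H-S)}K_e\prod_{u\notin S}\dd x_u
 \le2\delta z(S\cup\{w\})\le4\delta z(S).
\]
Consequently, each of the two terms satisfies
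\[
 I(A,B)\ge\int f(x_v)^2\Bigl(1-\sum_{w:\,vw\in B}|F(x_v,x_w)|\Bigr)
 \prod_{e\in E(H-S)}K_e\ge(1-4\eta)\norm f_2^2z(S).
\]
Together they contribute at least
\begin{equation}\label{eq:main-path}
 \norm f_2^2\,z(V(P)).
\end{equation}
All remaining terms are called \emph{error terms}.

\subsection{Terms containing a cycle}

\begin{lemma}\label{lem:term}
Let $(A,B)$ be a term on a set $S$ of $s$ vertices. Suppose that $A$
contains a Hamilton path of $H[S]$ and at least one further edge. Let
$g\ge3$ be an integer not exceeding the girth of $H[S]$. Then, for
every $v\in S$ and every measurable $\varphi\colon[0,1]\to[-1,1]$,
\[
 \left|\int\varphi(x_v)\prod_{e\in A}F_e\prod_{e\in B}K_e\right|
 \le L_1^s\delta^{s-g}b_g(F)z(S).
\]
\end{lemma}

\begin{proof}
Let the path be $v_1\cdots v_s$. A \emph{chord} is an edge
$v_iv_j\in A\cup B$ with $j\ge i+2$, and its \emph{span} is $j-i$.
Expand along those chords in $B$ whose span is smaller than that of
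every chord in $A$, taking them in order of nondecreasing span. This
gives at most $s^2$ terms, and in each of them some chord of minimum
span belongs to $A$. This chord and the corresponding segment of the
path form a cycle $C$ in $A$, of some length $\ell\ge g$. By
minimality, no other edge of $A\cup B$ joins two vertices of $C$.
Since $b_\ell(F)\le\delta^{\ell-g}b_g(F)$, it suffices to bound each of
these terms by $O(1)^s\delta^{s-\ell}b_\ell(F)z(S)$.

Fix the positions of the vertices outside $S$. The edges of $H-S$ give
a nonnegative weight with integral $z(S)$, so we need only bound the
integral of the other factors over the positions in $S$.

Suppose $\ell=3$, so that $|F|\le\delta$. Fix also the positions in
$S\setminus V(C)$. Every factor other than the three belonging to $C$
now depends on at most one variable. The $s-3$ path edges outside $C$
each contribute at most $\delta$ in absolute value. The resulting bound
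is $2^s\delta^{s-3}\tau(F)$, as required.

Suppose $\ell\ge4$. The set $S\setminus V(C)$ consists of an initial
and a final segment of the path, either of which may be empty. Expand
along the edges of $B$ between the two segments. In each of the at most
$s^2$ resulting terms, $S\setminus V(C)$ is the union of at most two
sets $S_j$, each connected in $A$ and joined to $C$ by an edge of $A$,
with no edge of $A\cup B$ between them.

Let $x_1,\ldots,x_\ell$ be the positions on $C$, and let
$\omega_j=(x_u)_{u\in S_j}$. Let $w_j(\omega_j)$ be the product of the
factors that involve $S_j$ but not $C$. For a spanning tree
$T_j\subseteq A$ of $S_j$,
\[
 |w_j|\le2^{|S_j|}\prod_{e\in T_j}|F_e|.
\]
Let $k_{ij}(x_i,\omega_j)$ be the product of the factors on the edges
from the $i$th vertex of $C$ to $S_j$. If one of these edges lies in
$A$, write $k_{ij}=2h_{ij}$. Otherwise, write $k_{ij}=1+2h_{ij}$. In
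both cases, using telescoping in the second,
\[
 |h_{ij}|\le1,\qquad|h_{ij}|\le\sum_{u\in S_j}|F(x_i,x_u)|.
\]
Integrating along $T_j$ with \eqref{eq:admissible} gives
\[
 \int|w_jh_{ij}|\dd\omega_j\le|S_j|\,2^{|S_j|}\delta^{|S_j|}
 \le(4\delta)^{|S_j|}.
\]
Multiply out the factors $1+2h_{ij}$. We obtain products of the
functions $h_{ij}$ whose coefficients sum to at most $9^\ell$. For each
$j$, every product contains some $h_{ij}$, because an edge of $A$ joins
$S_j$ to $C$. The factors that depend only on $x_i$ have product at
most $2$ in absolute value. Lemma~\ref{lem:cycle} therefore bounds the
integral by $18^\ell(4\delta)^{s-\ell}\sigma_\ell(F)$.
\end{proof}

\subsection{Summation of the error terms}

\begin{proof}[Proof of Proposition~\ref{prop:derivative}]
Consider an error term $(A,B)$ on a set $S$ of $s$ vertices. If $A$
contains a cycle, let $g$ be the girth of $H[S]$. There are three
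cases, and $s\ge4$ in each.

\smallskip\noindent
\emph{Two leaves.} Here $A$ is a path. Integrating over its free ends
and using $\norm{T_{|F|}}_{\mathrm{op}}\le\delta$, we obtain
\begin{equation}\label{eq:two-leaves}
 |I(A,B)|\le2^s\inner{|f|}{T_{|F|}^{s-3}|f|}z(S)
 \le2^s\delta^{s-3}\norm f_2^2z(S).
\end{equation}

\smallskip\noindent
\emph{One leaf.} The leaf $u$ is an end of the Hamilton path.
Integrating over it leaves a term of $H-u$ on $S\setminus\{u\}$, with a
factor $f$ at one vertex. Set $a=\delta\eta^{s/5}$ and split $f$ into
$f\ind_{\{|f|\le a\}}$ and $f\ind_{\{|f|>a\}}$. To the first part,
divided by $a$, we apply Lemma~\ref{lem:term} in $H-u$. The second part
is at most $f^2/a$ in absolute value, and integration along the
remaining $s-2$ path edges gives a factor $\delta^{s-2}$. Hence
\begin{equation}\label{eq:one-leaf}
 |I(A,B)|\le\Bigl(L_1^s\eta^{s/5}\delta^{s-g}b_g(F)
 +2^s\eta^{-s/5}\delta^{s-3}\norm f_2^2\Bigr)z(S).
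\end{equation}

\smallskip\noindent
\emph{No leaves.} Lemma~\ref{lem:term} gives
\begin{equation}\label{eq:no-leaves}
 |I(A,B)|\le L_1^s\delta^{s-g}b_g(F)z(S).
\end{equation}
The graph $H[S]$ is connected, has minimum degree at least two, and is
not a cycle. It therefore contains either two cycles with at most one
common vertex or three internally disjoint paths with the same ends.
Thus $s\ge\lceil3g/2\rceil-1\ge5g/4$, and so
\begin{equation}\label{eq:surplus}
 s-g\ge s/5.
\end{equation}

\smallskip
We next count the error terms. Assign to each an oriented Hamilton path
in $A$. Given this path, there are at most $s^4$ choices for $A$, which
has at most $s+1$ edges and maximum degree at most four. Given $A$, the
term is determined by the starting edge, the edge leaving the cycle in
stage~(2), if any, and at most $s+2$ growth steps with at most five
outcomes each. Thus each oriented path on $s$ vertices is assigned to
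at most $L_2^s$ error terms.

We charge the bounds involving $\norm f_2^2$ to the path $P$ formed by
the first three vertices. At most $2\Delta^{s-3}$ oriented paths on $s$
vertices begin with a given $P$, and $z(S)\le2^sz(V(P))$ by
\eqref{eq:z-ratio}.

We charge the bounds involving $b_g(F)$ to a shortest cycle $C$ of
$H[S]$. This cycle is induced, and $z(S)\le2^sz(V(C))$. Every vertex of
$S$ has at most three neighbours on $C$, since four would give a cycle
of length at most $g/4+2<g$. To specify a path charged to $C$, choose
the places along it that are occupied by $C$, and choose the vertex in
the first of these places. Then extend in both directions, with at most
three choices for each vertex of $C$ and at most $\Delta$ for each
other vertex. The number of such paths is at most
\[
 2^sg\,3^g\Delta^{s-g}\le12^s\Delta^{s-g}.
\]

Recall that $\Delta\delta=\eta$, and note that $s-3-s/5\ge s/20$ for
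$s\ge4$. By \eqref{eq:two-leaves}--\eqref{eq:surplus}, the absolute
values of the error terms sum to at most
\[
 \Bigl(\sum_{s\ge4}(L_3\eta^{1/20})^s\Bigr)
 \Bigl(\norm f_2^2\sum_Pz(V(P))+\sum_Cb_{v(C)}(F)z(V(C))\Bigr).
\]
We fix $\eta\le1/100$ so that $L_3\eta^{1/20}\le1/2$. The first factor
is then less than one, and the proposition follows from
\eqref{eq:main-cycle} and \eqref{eq:main-path}.
\end{proof}

\section{Bipartite graphs}\label{sec:bipartite}

In this section, $H$ is bipartite. Let $W$ have edge density $p$, and
write $U=1-W$, $q=1-p$, and $d_U(x)=\int U(x,y)\dd y$. We set
$\gamma=\delta/4$ and assume
\begin{equation}\label{eq:q-small}
 q\le\frac\gamma{512}=\frac\eta{2048\Delta}.
\end{equation}
The kernel $W/p-1$ need not be admissible, because $d_U$ may be large
on a small set. Define
\[
 X=\{x:d_U(x)>\gamma\},\qquad
 U_2=U\ind_{X^c\times X^c},\qquad U_1=U-U_2,\qquad q_i=\int U_i.
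\]
This decomposition is taken from Kim~\cite[Section~4.6]{Kim2026}, who
uses it for Goodman-type bounds. His comparison of $U$ with $U_2$
requires $q<\gamma^2/2$ and $\gamma\le1/v(H)$. To work under
\eqref{eq:q-small}, we differentiate along the family
\[
 W_\theta=1-U_2-\theta U_1,\qquad p_\theta=1-q_2-\theta q_1
 \qquad(0\le\theta\le1).
\]

\subsection{Deleting a vertex}

Fix $\theta$. For a subgraph $G$ of $H$, write $t(G)=t(G,W_\theta)$.
Let $\E_G$ denote expectation when $(x_v)_{v\in V(G)}$ has density
$t(G)^{-1}\prod_{e\in E(G)}(W_\theta)_e$. The next proof is the usual
induction for the local lemma of Erd\H os and
Lov\'asz~\cite{ErdosLovasz1975}.

\begin{lemma}\label{lem:deletion}
For every subgraph $G$ of $H$ and every $v\in V(G)$,
\[
 0<(1-2\Delta q)\,t(G-v)\le t(G)\le t(G-v).
\]
In particular, under $\E_G$, each coordinate has density at most $2$,
and each pair of distinct coordinates has density at most $4$.
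\end{lemma}

\begin{proof}
The upper bound holds since $W_\theta\le1$. The joint density of the
coordinates in a set $S$ is at most $t(G-S)/t(G)$, so the last
assertion follows from the first and $\Delta q\le1/4$. For the lower
bound, we use induction on $v(G)$. The density bound for $G-v$ gives
\[
 \frac{t(G)}{t(G-v)}
 =\E_{G-v}\int\prod_{w:\,vw\in E(G)}W_\theta(x,x_w)\dd x
 \ge1-\sum_{w:\,vw\in E(G)}\E_{G-v}\,d_U(x_w)\ge1-2\Delta q.\qedhere
\]
\end{proof}

\subsection{Points of large degree}

\begin{proposition}\label{prop:reduction}
Let $M=\sum_{v\in V(H)}d_H(v)(d_H(v)-1)$. Under \eqref{eq:q-small},
\[
 \log\frac{t(H,W)}{p^{e(H)}}
 \ge\log\frac{t(H,W_0)}{p_0^{e(H)}}+\frac{\gamma Mq_1}{64}.
\]
\end{proposition}

\begin{proof}
Fix $\theta$. For each ordered pair $(u,v)$ of adjacent vertices, define
\[
 a_{uv}(x)=1-\E_{H-u-v}\prod_{w\in N(u)\setminus\{v\}}W_\theta(x,x_w),
 \qquad
 \alpha_{uv}=\int U_1(x,y)a_{uv}(x)\dd x\dd y.
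\]
Thus $0\le a_{uv}\le1$. Let $\alpha$ be the sum of $\alpha_{uv}$ over
all these ordered pairs.

We first bound the derivative in terms of $\alpha$. Let $e=uv$,
$G=H-u-v$, and $k_e=d_H(u)+d_H(v)-2$. A product of two numbers in
$[0,1]$ is at most their average. Applied to the products over the
other edges at $u$ and at $v$, this gives
\[
 \int(U_1)_e\prod_{e'\ne e}(W_\theta)_{e'}
 \le t(G)\Bigl(q_1-\frac{\alpha_{uv}+\alpha_{vu}}2\Bigr).
\]
The product over all edges meeting $\{u,v\}$ is at least $(W_\theta)_e$
minus the sum of $U_{e'}$ over the $k_e$ edges adjacent to $e$. By
Lemma~\ref{lem:deletion}, it follows that
$t(H)\ge t(G)(p_\theta-2k_eq)$. Since $p_\theta-2k_eq\ge1/2$, we have
\[
 1\le\frac1{p_\theta-2k_eq}\le\frac1{p_\theta}+8k_eq.
\]
Summing over $e$ and using $\sum_ek_e=M$, we obtain
\begin{equation}\label{eq:reduction-derivative}
 \frac{\mathrm d}{\mathrm d\theta}
 \log\frac{t(H,W_\theta)}{p_\theta^{e(H)}}
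 \ge\frac\alpha2-8Mqq_1.
\end{equation}

We now bound $\alpha$ from below. For $x\in X$, let
\[
 V(x,y)=\frac{\theta\gamma\,U(x,y)}{d_U(x)}.
\]
Then $0\le V(x,y)\le1-W_\theta(x,y)$ and
$\int V(x,y)\dd y=\theta\gamma$. Bonferroni's inequality and the bound
on pair densities give
\begin{equation}\label{eq:bonferroni}
 a_{uv}(x)\ge1-\E_G\prod_{w\in N(u)\setminus\{v\}}(1-V(x,x_w))
 \ge\sum_{w\in N(u)\setminus\{v\}}
 \bigl(\E_GV(x,x_w)-2\Delta\theta^2\gamma^2\bigr).
\end{equation}
Each such $w$ is nonadjacent to $v$, since $H$ is bipartite. By
Lemma~\ref{lem:deletion}, the density of $x_w$ at $y$ under $\E_G$ is
at least
\[
 \E_{G-w}\prod_{w'\in N(w)\setminus\{u\}}W_\theta(y,x_{w'})
 \ge(1-2\Delta q)(1-a_{wu}(y))\ge1-2\Delta q-a_{wu}(y).
\]
For the first inequality, note that $G-w$ is obtained from $H-u-w$ by
deleting $v$. The law of the coordinates in $G-w$ under $\E_{H-u-w}$
is therefore at most $(1-2\Delta q)^{-1}$ times their law under
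$\E_{G-w}$.

Substituting in \eqref{eq:bonferroni} and using
$2\Delta q+2\Delta\gamma\le1/2$, we find that, for $x\in X$,
\[
 d_U(x)a_{uv}(x)\ge\theta\gamma\sum_{w\in N(u)\setminus\{v\}}
 \Bigl(\frac{d_U(x)}2-\int U(x,y)a_{wu}(y)\dd y\Bigr).
\]
We integrate over $X$. Since $U=U_1$ on $X\times[0,1]$ and
$\int_Xd_U\ge q_1/2$,
\[
 \alpha_{uv}\ge\theta\gamma\sum_{w\in N(u)\setminus\{v\}}
 \Bigl(\frac{q_1}4-\alpha_{wu}\Bigr).
\]
Summing over $(u,v)$ gives
$\alpha\ge\theta\gamma Mq_1/4-\Delta\gamma\alpha$, and hence
$\alpha\ge\theta\gamma Mq_1/8$. The right side of
\eqref{eq:reduction-derivative} is thus at least
$Mq_1(\theta\gamma/16-8q)$. Its integral over $[0,1]$ is at least
$Mq_1(\gamma/32-8q)\ge\gamma Mq_1/64$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:bipartite}]
Take $c=\eta/2048$, so that \eqref{eq:q-small} holds. The kernel
\[
 F=\frac{W_0}{p_0}-1=\frac{q_2-U_2}{p_0}
\]
has mean zero and satisfies $-1\le F\le2q\le\delta$ and
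$\int|F(x,y)|\dd y\le2(q+\gamma)\le\delta$. It is therefore admissible.
Every cycle $C$ of $H$ is even, so
$t(C,\theta F)=b_{v(C)}(\theta F)$. By
Proposition~\ref{prop:derivative}, $D(\theta F)\ge0$ for
$0<\theta\le1$. The inequality is strict if $H$ has a cycle and $F$ is
not zero almost everywhere. Now \eqref{eq:derivative} gives
\[
 \frac{t(H,W_0)}{p_0^{e(H)}}=t(H,1+F)\ge1,
\]
and Proposition~\ref{prop:reduction} gives \eqref{eq:sidorenko}.

If $H$ has a cycle, then $M>0$. Equality then requires both $q_1=0$ and
$F=0$ almost everywhere, so $W=p$ almost everywhere.
\end{proof}

\section{Locally dense graphons}\label{sec:local}

We first compare $b_\ell(F)$ with $t(C_\ell,F)$ for kernels that are
nearly positive semidefinite on bounded functions.

\begin{lemma}\label{lem:odd}
Let $F$ be a kernel with $|F|\le\delta$, and let $\mu\ge0$. Suppose that
\begin{equation}\label{eq:almost-psd}
 \inner g{T_Fg}\ge-2\mu\norm g_\infty^2
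\end{equation}
for every bounded real measurable $g$. Then
\[
 b_\ell(F)\le t(C_\ell,F)+12\mu\delta^{\ell-1}\qquad(\ell\ge3).
\]
\end{lemma}

\begin{proof}
For even $\ell$, we have $b_\ell(F)=t(C_\ell,F)$. The function
$\lambda_k\psi_k=T_F\psi_k$ is bounded by $\delta$, so
\eqref{eq:almost-psd} gives $\lambda_k^3\ge-2\mu\delta^2$. Since
$\sum_k\lambda_k^2\le\delta^2$, every odd $\ell\ge5$ satisfies
\[
 b_\ell(F)-t(C_\ell,F)=2\sum_{k:\,\lambda_k<0}|\lambda_k|^\ell
 \le4\mu\delta^{\ell-1}.
\]

It remains to treat $\ell=3$. If $|g|,|h|\le\delta$, then
\eqref{eq:almost-psd} applied to $g+h$ and $g-h$ gives
\begin{equation}\label{eq:almost-cs}
 |\inner g{T_Fh}|
 \le\tfrac12\inner g{T_Fg}+\tfrac12\inner h{T_Fh}+4\mu\delta^2.
\end{equation}
Write $F_x=F(x,\cdot)$, and let $g_1,g_2,g_3$ take values in $[-1,1]$.
Using \eqref{eq:almost-cs} with $g=g_2F_x$ and $h=g_3F_x$ and
integrating over $x$, we obtain
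\begin{equation}\label{eq:triangle}
 |Q(g_1,g_2,g_3)|
 \le\tfrac12Q(1,g_2,g_2)+\tfrac12Q(1,g_3,g_3)+4\mu\delta^2.
\end{equation}
The form $Q$ is symmetric. The case $g_1=g_2$ and $g_3=1$ therefore
gives $Q(1,g_2,g_2)\le t(C_3,F)+8\mu\delta^2$. Substitution in
\eqref{eq:triangle} yields $\tau(F)\le t(C_3,F)+12\mu\delta^2$.

Finally, use \eqref{eq:almost-cs} with $g=F_x$ and
$h=\delta^{-1}T_FF_x$ and integrate over $x$. This gives
\[
 \frac{\sigma_4(F)}\delta
 \le\frac{t(C_3,F)}2+\frac{t(C_5,F)}{2\delta^2}+4\mu\delta^2.
\]
As $t(C_5,F)\le\delta\sigma_4(F)$, we conclude that
$\sigma_4(F)/\delta\le t(C_3,F)+8\mu\delta^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:local}]
Take $c=\eta/4$, and write $q=1-p$ and $m=e(H)$. Every measurable
$\varphi\colon[0,1]\to[0,1]$ is a weak limit in $L^2$ of indicator
functions. Since $T_W$ is compact, local density and scaling give
\begin{equation}\label{eq:weighted-density}
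 \inner\varphi{T_W\varphi}\ge p\Bigl(\int\varphi\Bigr)^2
\end{equation}
for every bounded $\varphi\ge0$; compare~\cite{Reiher2014,BSW}. For
sets $X,Y$ of positive measure, take $\varphi=\ind_X/|X|+\ind_Y/|Y|$
and use $W\le1$. We obtain
\[
 \frac1{|X||Y|}\int_{X\times Y}W\ge2p-1.
\]
After changing $W$ on a null set, we may therefore assume that
$1-2q\le W\le1$ everywhere.

Set
\[
 p'=\int W\ge p,\qquad F=\frac W{p'}-1,\qquad\mu=1-\frac p{p'}.
\]
Then $\int F=0$ and $|F|\le4q\le\delta$, so $F$ is admissible. For
$|g|\le1$, averaging \eqref{eq:weighted-density} over $\varphi=1+g$ and
$\varphi=1-g$ gives
\[
 \mu+\inner g{T_Fg}+\mu\Bigl(\int g\Bigr)^2\ge0.
\]
Hence, for $0<\theta\le1$, the kernel $\theta F$ satisfies
\eqref{eq:almost-psd} with $\theta\mu$ in place of $\mu$.

Let $Z(\theta)=t(H,1+\theta F)$. For each induced cycle $C$ of length
$\ell$, Lemma~\ref{lem:odd} gives
\[
 \ell\,t(C,\theta F)-b_\ell(\theta F)
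 \ge(\ell-1)b_\ell(\theta F)-12\ell\theta\mu\delta^{\ell-1}.
\]
The coefficient of this expression in
Proposition~\ref{prop:derivative} is positive, and it is at most
$2^\ell Z(\theta)$ by \eqref{eq:z-ratio}. Moreover, $H$ has at most
$m\Delta^{\ell-2}/\ell$ cycles of length $\ell$. By
\eqref{eq:derivative},
\[
 \frac{Z'(\theta)}{Z(\theta)}
 \ge-12\mu m\delta\sum_{\ell\ge3}2^\ell\eta^{\ell-2}
 =-\frac{96\mu m\delta\eta}{1-2\eta}\ge-\frac{\mu m}2.
\]
The first inequality is strict if $H$ has a cycle and $F$ is not zero
almost everywhere. Since $Z(0)=1$,
\[
 t(H,W)=p^m(1-\mu)^{-m}Z(1)\ge p^m\exp(\mu m/2)\ge p^m.
\]
If $H$ has a cycle, then equality requires $\mu=0$ and $F=0$ almost
everywhere, that is, $W=p$ almost everywhere.
\end{proof}

\section{Concluding remarks}\label{sec:concluding}

By the result of Fox and Wei~\cite{FoxWei2017}, each graph of even
girth satisfies \eqref{eq:sidorenko} at all edge densities sufficiently
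close to one. For this larger class, no threshold can depend on the
maximum degree alone. Bipartiteness in Theorem~\ref{main:bipartite}
therefore cannot be weakened to even girth.

\begin{proposition}
For every integer $k\ge3$, there are a $2$-regular graph $H$ of girth
four and a graphon $W$ of edge density $p=1-1/k$ such that
$t(H,W)<p^{e(H)}$.
\end{proposition}

\begin{proof}
Let $W$ be the balanced complete $k$-partite graphon, and let
$a=1/(k-1)$. The nonzero eigenvalues of $T_W/p$ are $1$ and $-a$, the
latter with multiplicity $k-1$. If $H$ is the disjoint union of $C_4$
and $k-1$ copies of $C_5$, then
\[
 \frac{t(H,W)}{p^{e(H)}}=(1+a^3)(1-a^4)^{k-1}
 <\exp\bigl(a^3-(k-1)a^4\bigr)=1.\qedhere
\]
\end{proof}

We have not proved that the order $1/\Delta$ in either theorem is best
possible. It is the limit of our argument, in which a path can be
extended in up to $\Delta$ ways and each extension gains only a factor
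of order $1-p$.

\begin{problem}[An absolute threshold]\label{prob:absolute}
Is there $p_*<1$ such that \eqref{eq:sidorenko} holds for every
bipartite graph $H$ and every graphon $W$ of edge density $p\ge p_*$?
Does the corresponding statement hold for all graphs $H$ and all
$p$-locally dense graphons?
\end{problem}

\end{document}
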